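# The exact connectivity threshold of the directed and mutual k-nearest-neighbour graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Join each point of a unit-intensity Poisson process in a square of area $n$ to its $k$ nearest neighbours. We prove that four properties share the threshold $k\sim c_*\log n$: strong connectivity of this directed graph, connectivity of the mutual $k$-nearest-neighbour graph, absence of vertices of in-degree zero, and coverage of the square by the $k$-nearest-neighbour discs. The constant $c_*=0.72094\ldots$ is given by an explicit equation.

## 1. Introduction

Let $\mathcal P$ be a Poisson process of intensity one in a square $S_n$ of area $n$. The directed graph $\vec G_{n,k}$ has an edge from each point to each of its $k$ nearest neighbours. The *mutual* graph $G^{\rm mut}_{n,k}$ joins two points when both directed edges are present. The *$k$-disc* of a point is the smallest closed disc centred there that contains its $k$ nearest neighbours. "Whp" means with probability tending to one as $n\to\infty$.

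### Previous results

Take $k=\lfloor c\log n\rfloor$.

- Balister, Bollobás, Sarkar and Walters [1], following Xue and Kumar [6], proved that whp $\vec G_{n,k}$ is not strongly connected if $c\le0.7209$, and is strongly connected if $c\ge0.9967$. They proved the same bounds for coverage by the $k$-discs. They conjectured that the threshold constant for strong connectivity equals the one at which vertices of in-degree zero disappear.
- Ball [3] proved that $G^{\rm mut}_{n,k}$ is connected whp if $c>0.9684$. To my knowledge this was the best upper bound for both the mutual and the directed graph.

### The new result

Define
$$F(\lambda)=\lambda\int_0^{\pi/3}(4\cos^2t-1)e^{\lambda t}\,dt=\frac{(4+2\sqrt3\lambda)e^{\pi\lambda/3}-2\lambda^2}{\lambda^2+4}-1 .$$
This function increases from $0$ to $\infty$. Let $b>0$ solve $F(b)=1$, that is,
$$(2+\sqrt3\,b)\,e^{\pi b/3}=4+2b^2 .$$
Put $\beta=\pi b=1.38707\ldots$ and $c_*=1/\beta=0.72094\ldots$.

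**Theorem 1.** *Let $c>0$ and $k=\lfloor c\log n\rfloor$.*

*(a) If $c>c_*$, then whp $G^{\rm mut}_{n,k}$ is connected and the $k$-discs cover $S_n$.*

*(b) If $c<c_*$, then whp $\vec G_{n,k}$ has a vertex of in-degree zero and the $k$-discs do not cover $S_n$.*

Connectivity of the mutual graph implies strong connectivity, which excludes vertices of in-degree zero. All these properties are monotone in $k$. So Theorem 1 determines all four threshold constants and proves the conjecture above.

Part (a) is the new result. Part (b) is the radial construction of [1], included to identify the constant exactly. The graph in which an edge in *either* direction suffices has a different constant, between $0.3043$ and $0.4125$ [1, 2, 5], and is not treated here.

### Method

A related picture appears in the work of Pinto and Win [4] on the secrecy graph, in which a node transmits as far as its nearest eavesdropper. They build a giant bidirectional component from lattice cells that are occupied and have no eavesdropper nearby. They then argue that full connectivity is governed by isolated nodes. Isolation is a scale-free event: a region cut out by the eavesdroppers is empty. They use "no isolated node" as an approximation to connectivity, and test it by simulation.

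In our model, any $k$ points in a disc act as an eavesdropper. A standard lattice argument confines every obstruction to a bounded region. An obstruction again forces an empty region, now cut out by discs containing $k$ points. The main work is to prove that no such obstruction is exponentially more likely than a single isolated vertex. This is the following sharp inequality.

Write $B(z,r)$ for an open disc and $|\cdot|$ for Lebesgue measure, and put
$$\psi(t)=t\log t-t+1,\qquad H(f)=\int_{\mathbb R^2}\psi(f).$$

**Theorem 2.** *Let $\mu$ be a measure on $\mathbb R^2$ with locally integrable density $f$, and let $A$ be a nonempty compact set. Suppose that for all $a\in A$ and $y\in\operatorname{supp}\mu\setminus A$,*
$$\mu(B(a,|a-y|))\ge1\quad\text{or}\quad\mu(B(y,|a-y|))\ge1. \tag{1}$$
*Then $H(f)\ge\beta$.*

The lens estimate in Step 2 below appears in earlier work, for example [5]. Discretising densities to obtain large deviation bounds follows [1, 2]. No result of these papers is assumed. All decimal bounds are evaluations of explicit elementary functions.

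## 2. Elementary estimates

Since $F(0.4418)>1$, we have
$$b<0.4418,\qquad e^\beta-1<3.007. \tag{2}$$
Put
$$q(t)=4\cos^2t,\qquad v(\ell)=\int_0^\ell(1-\xi^2/4)_+^{1/2}\,d\xi .$$
The function $v$ is concave and nondecreasing. It is the area of the part of the half-strip $(0,\ell)\times(0,\infty)$ within distance $1$ of one of its two corners.

**Lemma 3.** *Let $0<\ell\le1.45$ and $R>0$. The set of points $(\xi,s)$ of this half-strip that are at distance at least $1$ from both corners and satisfy $\xi^2+s^2<2Rs$ has area at most $R^2v(\ell)$.*

*Proof.* Put $\xi_*=\min(\xi,\ell-\xi)$ and $\eta=(1-\xi_*^2)^{1/2}\in[0.688,1]$. Then $\int_0^\ell\eta=v(\ell)$ and $\int_0^\ell\xi_*^2=\ell^3/12$. The slice at $\xi$ is empty if $\xi\ge R$. Otherwise its length is at most $(L-\eta)_+$, where $L=R+\sqrt{R^2-\xi^2}$.

Suppose $R\le1$. Since $(L-\eta)_+\le L^2/(4\eta)$ and $L^2\le4R^2-2\xi^2$, every slice has length at most
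$$R^2\,\frac{1-\xi^2/2.2}{\eta}\le R^2\Big(\eta+\frac{\xi_*^2}{0.688}-\frac{\xi^2}{2.2}\Big).$$
The last two terms in the bracket have negative total integral, which proves this case.

Suppose $R=1+d\ge1$. Then $L\le2R-\xi^2/(2.2R)$, and this bound exceeds $1\ge\eta$. So the area is at most $2R\ell-\ell^3/(6.6R)-v(\ell)$. Also $\eta\ge1-\xi_*^2/1.688$, so $v(\ell)\ge\ell-\ell^3/20$. It therefore suffices to prove
$$d^2\ge\ell^2\Big(\frac{1+R^2}{20}-\frac1{6.6R}\Big).$$
As $1/R\ge1-d$, the bracket is at most $-0.05+0.252d+0.05d^2\le0.47d^2$. Finally $0.47\ell^2<1$. ∎

**Lemma 4.** *For $0\le\varepsilon<1$,*
$$\int_0^{\pi/2}e^{1.1t}\big(2\varepsilon-|q(t)-1|\big)_+\,dt\le3.66\,\frac{\varepsilon^2}{1-\varepsilon}.$$

*Proof.* Let $C=e^{1.1\pi/3}/(2\sqrt3)$, so $4C<3.66$. Note that $|q'|=2\sqrt{q(4-q)}$.

On $[0,\pi/3]$ only the values $1\le q\le3$ contribute, and there $|q'|\ge2\sqrt3$. This part is at most $2C\varepsilon^2$.

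On $[\pi/3,\pi/2]$ substitute $y=1-q(t)\in[0,1]$. Then
$$t(y)-\frac\pi3=\frac1{2\sqrt3}\int_0^y\Big(1-\frac{2s}3-\frac{s^2}3\Big)^{-1/2}ds .$$
Hence $U(y)=2\sqrt3\,\big(e^{1.1(t(y)-\pi/3)}-1\big)/1.1$ is a power series $y+\cdots$ with nonnegative coefficients. Since $U(1)<2.5$, we have $U(y)\le y+1.5y^2$. This part of the integral equals
$$C\int_0^{2\varepsilon}U(\min(y,1))\,dy\le C(2\varepsilon^2+4\varepsilon^3).$$
The total is at most $4C\varepsilon^2(1+\varepsilon)$, which gives the claim. ∎

## 3. Proof of Theorem 2

Suppose that $H(f)<\beta$.

### Step 1. An empty region and a test inequality

Let $Y=\operatorname{supp}\mu\setminus A$. This set is nonempty because $H(f)<\infty$. All sufficiently small discs near $A$ have mass less than one, so (1) gives $r_0:=\operatorname{dist}(A,Y)>0$. In particular $Y$ is closed and this distance is attained.

Let $K$ be the convex hull of a finite subset of $A$, chosen so dense in $A$ that
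$$e^\beta|A\setminus K|<\beta-H(f).$$
We allow $K$ to be a point, or a segment counted as two edges. Put $e_\theta=(\cos\theta,\sin\theta)$, and let $a_\theta$ be a vertex of $K$ maximising $e_\theta\cdot a$. Up to a null set, the exterior of $K$ is the disjoint union of the *cones*, formed by the rays $\{a_\theta+se_\theta:s>0\}$, and the *strips* erected perpendicularly on the edges.

Let $\rho$ be the least $s\ge r_0$ such that $\mu(B(a,s))\ge1$ for some vertex $a$ of $K$. Define
$$R(\theta)=\min\Big(\rho,\ \inf\{s\ge r_0:\mu(B(a_\theta+se_\theta,s))\ge1\}\Big),$$
$$B_\theta=B\big(a_\theta+R(\theta)e_\theta,\,R(\theta)\big),\qquad\Gamma=\{\theta:\mu(B_\theta)\ge1\}.$$
Then $r_0\le R\le\rho$, and $R=\rho$ outside $\Gamma$.

Let $V$ consist of the segments $\{a_\theta+se_\theta:0<s<R(\theta)\}$, together with the points of each strip at distance less than $r_0$ from one of its corners. Then $V\cap Y=\emptyset$. For points at distance less than $r_0$ from $A$ this is the definition of $r_0$. For $y=a_\theta+se_\theta$ with $r_0\le s<R(\theta)$, both alternatives in (1) fail with $a=a_\theta$.

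Thus $f=0$ almost everywhere on $V\setminus A$, and $|V\cap A|\le|A\setminus K|$. Call $\varphi:\mathbb R^2\to[0,\beta]$ a *test function* if it is measurable, has bounded support, and satisfies $\int\varphi\,d\mu\ge\beta$. Use $\psi(0)=1$ on $V\setminus A$, and $\psi(f)\ge\varphi f-(e^\varphi-1)$ elsewhere. This gives
$$H(f)\ge\beta+|V|-\int_{V^c}(e^\varphi-1)-e^\beta|A\setminus K| .$$
Hence every test function satisfies
$$\int_{V^c}(e^\varphi-1)>|V|. \tag{3}$$

We shall not use $H(f)$ again. Statement (3) is preserved if we dilate the plane and push $\mu$ forward. So we may assume that $|V|=\pi$.

### Step 2. Two simple tests

Take $a\in A$ and $y\in Y$ with $|a-y|=r_0$. The lens $B(a,r_0)\cap B(y,r_0)$ meets neither $A$ nor $Y$, so it has mass zero. By (1), one of the two discs with this lens removed has mass at least one. Its area is $(\pi/3+\sqrt3/2)r_0^2<0.609\pi r_0^2$. Applying (3) to $\beta$ times its indicator, and using (2), gives
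$$r_0^2>0.546. \tag{4}$$

Put $u=R^2$ and $w=\frac1{2\pi}\int_0^{2\pi}u$. The part of $V$ in the cones has area $\pi w$. The part in the strips has area $\pi\sigma$, where $\sigma=1-w$. Since $w\ge r_0^2$, we have $\sigma<0.454$.

Let $2\pi p$ be the perimeter of $K$, and put $\ell=\pi p/r_0$. Each edge has length at most $\ell r_0$, so concavity of $v$ gives $\pi\sigma\ge2r_0^2v(\ell)$. Therefore $v(\ell)<1.307<v(1.45)$, and so $\ell<1.45$. Similarly, if $\sigma\le0.3$ then $v(\ell)<0.864<v(0.9)$, and so $\ell<0.9$.

By concavity, $v(\ell)\ge0.903\ell$ on $[0,1.45]$ and $v(\ell)\ge0.965\ell$ on $[0,0.9]$. Together with (4), this gives
$$p\le0.75\sigma\ \text{ always},\qquad p\le0.71\sigma\ \text{ if }\sigma\le0.3. \tag{5}$$

Next consider the set $K+B(0,\rho)$. It contains $V$ and has mass at least one. By Steiner's formula and the isoperimetric inequality, its area is at most $\pi(\rho+p)^2$. Applying (3) to $\beta$ times its indicator gives $3.007((\rho+p)^2-1)>1$, so $\rho>1.1543-p$. It follows that
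$$\rho^2-w>0.33w^2. \tag{6}$$
Indeed, by (5), the quantity $(1.1543-p)^2-w-0.33w^2$ is at least
$$0.0024+0.02\sigma\quad\text{if }\sigma\le0.3,\qquad 0.0024-0.0715\sigma+0.2325\sigma^2\quad\text{if }\sigma\ge0.3 .$$
Both expressions are positive in their ranges.

### Step 3. The main test function

By (6) we have $w<\rho^2$, so $|\Gamma|>0$. Write $\langle\cdot\rangle$ for the average over $\Gamma$, and put
$$\gamma=\frac{2\pi}{|\Gamma|},\qquad Z=\langle u\rangle,\qquad m=\frac1{\langle1/u\rangle}\le Z .$$
Since $u=\rho^2$ outside $\Gamma$, we have $(\gamma-1)(\rho^2-w)=w-Z$. So we can write $Z=(1-\delta)w$, where $0\le\delta<0.454$ by (4). Then (6) gives
$$(\gamma-1)Z\le3.04\,\delta(1-\delta),\qquad \gamma m\le\gamma Z\le\Lambda:=(1-\delta)(1-\sigma+3.04\delta)<1.343. \tag{7}$$

Define $x=\gamma m/u$ on $\Gamma$, and $x=0$ elsewhere. Its average over the whole circle is $1$, and $\langle x\rangle=\gamma$. With $h=\Lambda/0.546$, we have
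$$x\le\frac{\gamma m}{r_0^2}\le h<2.46,\qquad bh\le0.81\Lambda<1.1. \tag{8}$$
Let $d\nu=\frac b2\,x(\theta)\,d\theta$, a measure of total mass $\beta$, and put
$$\varphi(z)=\nu\{\theta:z\in B_\theta\}.$$
Thus each disc $B_\theta$ with $\theta\in\Gamma$ is weighted inversely to its area. These discs have mass at least one, so $\varphi$ is a test function. It vanishes on $K$. We will show that it violates (3).

Let $z\notin K$, and write $z=z'+se_\alpha$, where $z'$ is the nearest point of $K$ and $s>0$. Since $e_\theta\cdot(z'-a_\theta)\le0$,
$$z\in B_\theta\ \Longrightarrow\ s^2\le|z-a_\theta|^2<2R(\theta)\,s\cos(\theta-\alpha). \tag{9}$$
In particular $|\theta-\alpha|<\pi/2$. For such pairs let $[\alpha,\theta]$ denote the short arc between them, and put
$$W(\theta,\alpha)=e^{2\nu[\alpha,\theta]}\le e^{bh|\theta-\alpha|}.$$
This weight is symmetric in $\theta$ and $\alpha$.

Split $\{\theta:z\in B_\theta\}$ into its parts $I_+$ and $I_-$ on the two sides of $\alpha$. Then
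$$e^{2\nu(I_\pm)}-1=2\int_{I_\pm}e^{2\nu(I_\pm\cap[\alpha,\theta])}\,d\nu(\theta)\le2\int_{I_\pm}W(\theta,\alpha)\,d\nu(\theta).$$
Since $e^{\varphi(z)}\le\frac12\big(e^{2\nu(I_+)}+e^{2\nu(I_-)}\big)$, we obtain
$$e^{\varphi(z)}-1\le\int\mathbf 1_{B_\theta}(z)\,W(\theta,\alpha)\,d\nu(\theta). \tag{10}$$

Let $\pi T_{\rm s}$ and $\pi T_{\rm c}$ be the integrals of $e^\varphi-1$ over the parts of $V^c$ in the strips and in the cones, respectively. By (3), $T_{\rm s}+T_{\rm c}>1$.

### Step 4. The strips

Fix a strip $\Sigma$ with outer normal $e_\alpha$, and let $\theta=\alpha+t$ with $0<|t|<\pi/2$. Let $a$ be the corner of $\Sigma$ with the larger value of $e_\theta\cdot a$. Let $\tau$ be the unit vector from $a$ along the edge, so that $e_\theta=(\cos t)e_\alpha-|\sin t|\,\tau$.

We have $e_\theta\cdot(a_\theta-a)\ge0$ and $e_\alpha\cdot(a_\theta-a)\le0$. Hence $\tau\cdot(a_\theta-a)\le0$. So for $z=a+\xi\tau+se_\alpha\in\Sigma\cap B_\theta$, (9) gives
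$$\xi^2+s^2\le|z-a_\theta|^2<2sR(\theta)\cos t .$$
Lemma 3, scaled by $r_0$, now gives
$$|B_\theta\cap\Sigma\setminus V|\le\frac{u(\theta)\cos^2t}{r_0^2}\,|V\cap\Sigma| .$$
Insert this in (10), use $xu/r_0^2\le h$, and sum over the strips. We get $T_{\rm s}\le\sigma J(bh)$, where
$$J(\lambda)=\lambda\int_0^{\pi/2}e^{\lambda t}\cos^2t\,dt=\frac{2e^{\pi\lambda/2}-2-\lambda^2}{\lambda^2+4}.$$
The function $J$ is increasing and convex, with $J(0)=0$, $J(0.81)<1$ and $J(0.81\cdot1.35)<1.56$. By (7) and (8),
$$T_{\rm s}\le\sigma\max(\Lambda,\ 1.6\Lambda-0.6). \tag{11}$$

### Step 5. The cones

The area element in the cones is $s\,ds\,d\alpha$. By (9), points of $B_\theta\setminus V$ on the ray $\alpha$ satisfy $R(\alpha)\le s<2R(\theta)\cos(\theta-\alpha)$. Hence (10) gives
$$T_{\rm c}\le\frac{mb}2\Big\langle\int_{-\pi/2}^{\pi/2}W(\theta,\theta+t)\Big(q(t)-\frac{u(\theta+t)}{u(\theta)}\Big)_+dt\Big\rangle, \tag{12}$$
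where the average is over $\theta\in\Gamma$.

For $r\ge1$ and $q\ge0$,
$$(q-r)_++(q-1/r)_+\le2(q-1)_++\big(1-1/r-|q-1|\big)_+ .$$
For $q\ge r$ this follows from $r+1/r\ge2$. For $q<r$ it is an equality.

Put $\varepsilon=1-\min(u/m,\,m/u)$. For $\theta,\alpha\in\Gamma$, let $r\ge1$ be the larger of the two ratios of $u(\theta)$ and $u(\alpha)$. Then $1/r\ge(1-\varepsilon(\theta))(1-\varepsilon(\alpha))$, so
$$\big(1-1/r-|q-1|\big)_+\le\big(\varepsilon(\theta)-\tfrac12|q-1|\big)_++\big(\varepsilon(\alpha)-\tfrac12|q-1|\big)_+ .$$

Now symmetrise (12) over the pairs $(\theta,\theta+t)\in\Gamma^2$, using the symmetry of $W$. For the remaining pairs we have $u(\theta+t)=\rho^2\ge u(\theta)$. It follows that (12) remains true with its last factor replaced by
$$(q(t)-1)_++\big(\varepsilon(\theta)-\tfrac12|q(t)-1|\big)_+ . \tag{13}$$

*The second term of (13).* Put
$$\chi=\Big\langle\frac{\varepsilon^2}{1-\varepsilon}\Big\rangle=\Big\langle\frac um+\frac mu-2\Big\rangle=\frac Zm-1 .$$
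By (8) and Lemma 4, this term contributes at most $\frac{mb}2\cdot3.66\chi\le0.81m\chi$.

*The first term of (13).* Since $W\ge1$, and $x=0$ outside $\Gamma$, Jensen's inequality gives
$$\langle W(\theta,\theta+t)-1\rangle\le\frac1{|\Gamma|}\int_0^{2\pi}\big(W(\theta,\theta+t)-1\big)\,d\theta\le\frac1{|\Gamma|}\int_0^{2\pi}\big(e^{b|t|x}-1\big)\,d\theta=\langle e^{b|t|x}-1\rangle .$$
So this term contributes at most $m\langle\Phi(x)\rangle$, where
$$\Phi(x)=b\int_0^{\pi/3}(q(t)-1)e^{btx}\,dt=\frac{F(bx)}x .$$

The function $\Phi$ is convex, $\Phi(1)=1$, and $\Phi(2.46)\le F(1.087)/2.46<1.313$. Since $1\le\gamma=\langle x\rangle<2.46$, we get
$$\Phi(\gamma)\le1+0.215(\gamma-1).$$
Also $\int_0^{\pi/3}t^2(q(t)-1)\,dt<0.376$, so $\Phi''<0.104$ on $[0,2.46]$. On $\Gamma$ we have $(x-\gamma)^2=\gamma x\,(u/m+m/u-2)$. Taylor's theorem at $\gamma$ therefore gives
$$\langle\Phi(x)\rangle\le\Phi(\gamma)+0.052\cdot2.46\,\gamma\chi\le\Phi(\gamma)+0.13\gamma\chi .$$

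*Combining the terms.* We have $0.81+0.13\gamma\le1+0.215(\gamma-1)$. Using $m(1+\chi)=Z$ and (7), we conclude that
$$T_{\rm c}\le Z\big(1+0.215(\gamma-1)\big)\le(1-\delta)(1-\sigma)+0.66\,\delta(1-\delta). \tag{14}$$

### Step 6. The contradiction

Put $D=\Lambda-1+\delta=(1-\delta)(3.04\delta-\sigma)$. Adding (11) and (14),
$$T_{\rm s}+T_{\rm c}-1\le\max\big(\sigma D,\ \sigma(1.6D-0.6\delta)\big)-\delta(0.34+0.66\delta).$$
Maximising the two quadratics over $\sigma$ gives
$$\sigma D\le2.32\,\delta^2(1-\delta),$$
$$\sigma(1.6D-0.6\delta)\le\frac{\delta^2(4.264-4.864\delta)^2}{6.4(1-\delta)}\le2.85\,\delta^2(1-1.25\delta).$$
The last step uses $(1-1.14\delta)^2\le(1-\delta)(1-1.25\delta)$ for $0\le\delta\le0.6$.

Both bounds are at most $\delta(0.34+0.66\delta)$, because for all $\delta$,
$$1.66\delta-2.32\delta^2<0.30,\qquad 2.19\delta-3.5625\delta^2<0.337 .$$
Hence $T_{\rm s}+T_{\rm c}\le1$, contradicting (3). This proves Theorem 2. ∎

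## 4. Proof of Theorem 1(a)

Fix $c>1/\beta$. Rescale $S_n$ to $S=[0,N]^2$, where $N=\lfloor\sqrt{n/k}\rfloor$. The intensity becomes $\kappa\sim k\sim c\log n$. Extend $\mathcal P$ to a set $\tilde{\mathcal P}\subset\mathbb R^2$ by repeated reflection in the sides of $S$. Let $\mu_n$ give mass $1/\kappa$ to each point of $\tilde{\mathcal P}$.

### Step 1. Every window has small entropy

For $z\in\mathbb Z^2\cap S$ and $j\ge1$, put
$$H_j(z)=\sum_Q|Q|\,\psi\big(\mu_n(Q)/|Q|\big),$$
where $Q$ runs over the dyadic squares of side $2^{-j}$ in the window $z+[-j,j]^2$. We claim that for each fixed $j$, whp
$$\max_zH_j(z)\le1/c+1/j. \tag{15}$$

If $X$ is Poisson with mean $a$, Chernoff's bounds give $\mathbb P(a\psi(X/a)\ge t)\le2e^{-t}$. So for each $\lambda\in(0,1)$, the expectation of $e^{\lambda a\psi(X/a)}$ is bounded uniformly in $a$. Let $H_j^\circ(z)$ be the sum restricted to $Q\subset S$. By independence,
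$$\mathbb P(H_j^\circ(z)>t)\le C_{j,\lambda}\,e^{-\lambda\kappa t}.$$
There are three kinds of window:

- $O(n)$ windows lie inside $S$, and for these $H_j=H_j^\circ$.
- $O(\sqrt n)$ windows cross one side, and for these $H_j\le2H_j^\circ$.
- $O(1)$ windows cross two sides, and for these $H_j\le4H_j^\circ$.

Choose $\lambda$ with $\lambda c(1/c+1/j)>1$. A union bound proves (15).

Thus for some $j_n\to\infty$, whp (15) holds for all $j\le j_n$. Call such configurations *regular*. It suffices to prove that, for large $n$, every regular configuration has a connected mutual graph and covering $k$-discs.

### Step 2. All components but one are bounded

This is a standard lattice argument, similar to one in [4]. Consider a regular configuration, and use tiles of side $1/16$. Call a tile *typical* if it contains between $\kappa/512$ and $\kappa/128$ points of $\tilde{\mathcal P}$. Call it *open* if every tile of the $7\times7$ block centred on it is typical, and *closed* otherwise.

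By Jensen's inequality, an atypical tile in a window contributes at least $\psi(1/2)/256$ to $H_j$ for every $j\ge4$. So there is an absolute constant $M$ such that, for any fixed $L$ and all large $n$, each square of side $L$ in $S$ contains at most $M$ closed tiles. In particular every square in $S$ of a sufficiently large constant side contains more than $k$ points. Hence all edges have length at most an absolute constant $\ell_0$.

The block around an open tile contains at most $49\kappa/128<k$ points. Two points in the same tile, or in tiles sharing a side, are less than $3/16$ apart. If these tiles are open, the two points are therefore adjacent in the mutual graph.

Fix a large integer $L$. In a square $Q\subset S$ of side $L$ with integer corners, all but at most $M$ rows of tiles, and all but at most $M$ columns, are entirely open. The points in these open rows and columns lie in one component. Two such squares that differ by a unit shift share an open row or column. So this component $\mathcal C$ does not depend on $Q$.

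Let $y$ be a vertex of a component of Euclidean diameter greater than $L$. There is a path from $y$ that leaves the box $y+[-L/3,L/3]^2$. Choose $Q$ containing the part of this box in $S$. The path has steps of length at most $\ell_0$. If $L$ is large enough in terms of $M$ and $\ell_0$, then before leaving the box the path visits more than $M$ rows or more than $M$ columns of $Q$. So it meets $\mathcal C$. Every other component thus has diameter at most $L$.

### Step 3. Passing to a limit

Suppose that for infinitely many $n$ some regular configuration has a disconnected mutual graph or an uncovered location. In the first case let $A_n$ be a component other than $\mathcal C$. In the second let $A_n$ consist of the uncovered location. In both cases $\operatorname{diam}A_n\le L$, and for all $a\in A_n$ and $y\in\mathcal P\setminus A_n$,
$$B(a,|a-y|)\ \text{ or }\ B(y,|a-y|)\ \text{ contains at least }k\text{ points}. \tag{16}$$
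Let $\tilde A_n$ be the union of all reflected copies of $A_n$. Folding the plane onto $S$ does not increase distances. So (16) also holds for $\tilde A_n$ and $\tilde{\mathcal P}$.

Choose $z_n\in\mathbb Z^2\cap S$ within distance $1$ of $A_n$, and translate $z_n$ to the origin. Pass to a subsequence along which the distance from $z_n$ to each side of $S$ is constant or tends to infinity. Then one, two or four copies of $A_n$ stay bounded, and the distance to all the other copies tends to infinity. Along a further subsequence, the union of the bounded copies converges in Hausdorff distance to a nonempty compact set $A$.

By (15), $\mu_n(Q)$ is bounded for each dyadic square $Q$, so we may assume that all these masses converge. Let $f_j$ equal $\lim_n\mu_n(Q)/|Q|$ on each dyadic square $Q$ of side $2^{-j}$. Then
$$\int_{[-j,j]^2}\psi(f_j)\le1/c+1/j .$$
On each unit lattice square, $(f_j)$ is a martingale, and it is uniformly integrable because $\psi$ is superlinear. Hence $f_j$ converges almost everywhere and locally in $L^1$ to some $f$. By Fatou's lemma,
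$$H(f)\le1/c<\beta .$$

Let $\mu$ have density $f$. Then $\mu_n(Q)\to\mu(Q)$ for every dyadic square $Q$. Since $\mu$ is absolutely continuous, $\mu_n(B_n)\to\mu(B)$ whenever the centres and radii of discs $B_n$ converge to those of $B$.

Every $a\in A$ is a limit of points of $\tilde A_n$. Every $y\in\operatorname{supp}\mu\setminus A$ is a limit of points of $\tilde{\mathcal P}\setminus\tilde A_n$. Since $k/\kappa\to1$, (16) implies (1). Theorem 2 now gives $H(f)\ge\beta$, a contradiction. ∎

## 5. Proof of Theorem 1(b)

Fix $c<1/\beta$, and rescale so that the intensity is $k$. For $r>0$, let $\Omega=\{r\le|z|<2r\}$. On $\Omega$ put
$$\varphi(z)=b\arccos\frac{|z|}{2r}=\frac\beta{2\pi}\,\big|\{\theta:z\in B(re_\theta,r)\}\big| .$$
Let $f=0$ on $B(0,r)$, $f=e^\varphi$ on $\Omega$, and $f=1$ elsewhere. The mass $a=\int_{B(re_\theta,r)}f$ is independent of $\theta$ and proportional to $r^2$. By Fubini's theorem,
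$$\int_\Omega(e^\varphi-1)=\pi r^2F(b)=\pi r^2,\qquad\int_\Omega\varphi e^\varphi=\beta a .$$
Therefore $H(f)=\beta a$. Taking $a=1$ and $A=\{0\}$ shows that Theorem 2 is sharp.

Now choose $r$ so that $1<a<1/(c\beta)$. Choose $\eta>0$ so small that the discs $B(re_\theta,r-2\eta)$ still have mass greater than one. Fix a finite $\eta$-net $\{y_i\}$ of the circle of radius $r$. Let $E_0$ be the event that $B(0,r)$ is empty and each set $\Omega\cap B(y_i,r-2\eta)$ contains more than $k$ points.

Under the Poisson law of intensity $kf$ on $B(0,2r)$, the event $E_0$ holds with probability $1-o(1)$. On configurations with $B(0,r)$ empty, the density of the original law with respect to this one is
$$\exp\Big(k\int(f-1)-\sum_y\log f(y)\Big).$$
Under the new law, this equals $\exp(-kH(f)+o(k))$ with probability $1-o(1)$, by the law of large numbers. Hence
$$\mathbb P(E_0)\ge n^{-c\beta a-o(1)} .$$

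Define $E_1$ in the same way as $E_0$, except that $B(0,r)$ contains exactly one point, which lies in $B(0,\eta)$. Then $\mathbb P(E_1)=k\pi\eta^2\,\mathbb P(E_0)$.

If $|y|\ge r$, the disc $B(y,|y|-\eta)$ contains some $B(y_i,r-2\eta)$. So on either event, the $k$-disc of every vertex outside $B(0,r)$ misses $B(0,\eta)$. On $E_0$ the origin is uncovered. On $E_1$ the central vertex has in-degree zero.

The square contains $\Theta(n/\log n)$ disjoint discs of radius $2r$, and the configurations in them are independent. Since $c\beta a<1$, whp translates of both $E_0$ and $E_1$ occur. ∎
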